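\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Thst}{\Theta^{\ast}}

\begin{document}

\title{A Short Proof of the Berge Dictatorship Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Why must an efficient institution for strategic altruists have a dictator?
Savva, Lombardi and Jain (2026) proved that, when all strict preferences are
admissible, dictatorships are the only weakly Pareto efficient rules that can be
implemented in Berge equilibrium. Their proof partitions the agents and builds a
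Condorcet cycle on the cells of the partition. We give a self-contained proof that
needs neither construction. First, for each outcome there is an agent who obtains
it whenever she ranks it first. Second, this agent is the same for all outcomes,
since two agents cannot both have their way when they disagree. The argument covers
any number of agents and outcomes, and it remains valid if at most one agent ever
departs from a common ranking.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}
\label{sec:intro}

A committee of three must decide whether to adopt a reform, and would like to
follow the majority. Its members are altruists of a particular kind: taking any one
member's action as given, the other two act so as to do the best they can for her.
Suppose that a single member favors the reform, and that it is duly rejected. Her
colleagues would have given her the reform if they could. Her own action must
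therefore have ruled it out, whatever they did. Any of the three might be the lone
supporter, so each of them has such an action.

Now suppose that all three favor the reform, and that each takes the action that
rules it out. No two members can help the third, because her action alone defeats
the reform. The committee is thus at an equilibrium in which it rejects what
everybody wants. No procedure can make it follow the majority in all its equilibria.

The behavior in this story is that of \emph{Berge equilibrium}, which
\citet{savva2026paradox} interpret as \emph{strategic altruism}. Their main theorem
shows that the trouble extends far beyond majority rule:

\medskip
\noindent\textbf{Main Result} (informal; \citealp{savva2026paradox}).
\textit{If agents may hold any strict rankings, then a weakly Pareto efficient rule
can be implemented in Berge equilibrium only if one and the same agent receives her
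first choice in every state.}
\medskip

We show that the committee story is very nearly a complete proof of this theorem.
Told about an arbitrary outcome, it shows that some agent must obtain that outcome
whenever she ranks it first. Different outcomes cannot belong in this way to
different agents, who might claim them at the same time. So all outcomes belong to
one agent, and she is a dictator.

The saving comes from the order in which things are chosen. The original proof
begins with the agents, and picks for each of them a state in which she is denied an
outcome that she prefers. These outcomes vary from agent to agent, and a cyclic
construction is needed to reach a situation in which they coincide. We fix the
outcome first, so that they coincide from the start.

Section~\ref{sec:literature} describes the earlier proofs and what we take from
them. Section~\ref{sec:model} gives the definitions.
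Section~\ref{sec:impossibility} contains the proof, which invokes no earlier result,
and Section~\ref{sec:conclusion} closes with a question about domains.

\section{Related Literature}
\label{sec:literature}

\paragraph{Implementation theory.}
\citet{hurwicz1978construction} and \citet{maskin1999nash} proved the corresponding
dictatorship theorem for Nash implementation with two agents. In that case,
exchanging the two message spaces turns Nash equilibria into Berge equilibria, so
their result is the two-agent case of the theorem studied here. Maskin's proof
considers the outcomes that each player's strategy puts out of the other's reach,
and uses efficiency to show that no outcome is out of reach for both. We borrow this
idea, and our proof is best seen as a many-agent version of his.
\citet{echenique2026compromise} adapt Maskin's argument to continuous mechanisms on
an interval, while \citet{laslier2021solution} escape the two-agent impossibility by
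combining vetoes with lotteries off equilibrium. Combining equilibrium messages from
different states is also classical in the two-agent theory
\citep{moore1990nash,dutta1991necessary}.

\paragraph{Berge equilibrium.}
The solution concept goes back to \citet{berge1957theorie} and
\citet{zhukovskiy1985}; see also \citet{colman2011mutual}. The dictatorship theorem
for an arbitrary number of agents is Theorem~1 of \citet{savva2026paradox}, and
theirs is the only earlier proof of it that we know. They combine messages from $n$
different equilibria to show that no single outcome can be an improvement for every
agent, each in her own state (their Lemma~1 and Claim~1). They then assign a
``blocking outcome'' to each agent, partition the agents accordingly, construct a
state with cyclic preferences over the blocking outcomes, and apply the claim a
second time to a new combination of states.

Our Lemma~\ref{lem:decisive} amounts to the special case of their claim in which the
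improvement is a first choice. We prove it from the definitions, combining equilibria
as they do. Our contribution is the observation that this special case, read one
outcome at a time, already yields the theorem, so that the rest of the construction
can be dropped.

\paragraph{Decisiveness and rights.}
The last step of our proof is a familiar one in social choice: two agents are
decisive over matters that can conflict, and a suitable profile makes them conflict.
Compare the paradox of individual rights in \citet{gibbard1974pareto}.

\section{The Model}
\label{sec:model}

We work in the model of \citet{savva2026paradox} and keep their notation.

\subsection*{Agents, Outcomes, and States}

Let $N=\{1,\ldots,n\}$, $n\geq 2$, be the set of agents, and let $X$ be a nonempty
finite set of outcomes. Each state $\theta$ in a domain $\Theta$ gives every agent
$i$ a complete and transitive preference $R_i(\theta)$ on $X$. We write
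\[
  L_i(x,\theta)=\{y\in X : x\,R_i(\theta)\,y\}
\]
for the outcomes that $i$ does not strictly prefer to $x$. The \emph{unrestricted
domain of strict preferences} $\Thst$ is the domain in which no agent ever has a tie
between distinct outcomes and every profile of strict rankings occurs.

\subsection*{Social Choice Rules}

A \emph{social choice rule} (SCR) $F$ specifies a nonempty set
$F(\theta)\subseteq X$ at each $\theta\in\Theta$.

\begin{definition}[Pareto property]
$F$ has the \emph{Pareto property} if $w\notin F(\theta)$ whenever there is an
outcome that all agents strictly prefer to $w$ at $\theta$.
\end{definition}

\begin{definition}[Dictatorship]
$F$ is \emph{dictatorial} if some agent $d$ satisfies
\[
  F(\theta)=\{x\in X : L_d(x,\theta)=X\}\qquad\text{for all }\theta\in\Theta.
\]
\end{definition}

On $\Thst$, this says that $F$ always selects $d$'s first choice and nothing else.

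\subsection*{Mechanisms and Berge Implementation}

A \emph{mechanism} $\Gamma=(M,g)$ gives each agent $i$ a nonempty set $M_i$ of
messages, and assigns an outcome $g(m)\in X$ to each profile
$m\in M=\prod_{i\in N}M_i$. As usual, $M_{-i}=\prod_{j\neq i}M_j$.

\begin{definition}[Berge equilibrium]
A profile $m$ is a \emph{Berge equilibrium} at $\theta$ if no agent can be made
better off by a joint deviation of all the others:
\[
  g(m_i,m'_{-i})\in L_i\bigl(g(m),\theta\bigr)
  \qquad\text{for all } i\in N \text{ and } m'_{-i}\in M_{-i}.
\]
\end{definition}

\begin{definition}[Berge implementation]
$\Gamma$ \emph{Berge-implements} $F$ on $\Theta$ if
\[
  F(\theta)=\{g(m) : m \text{ is a Berge equilibrium at } \theta\}
  \qquad\text{for all }\theta\in\Theta.
\]
$F$ is \emph{Berge-implementable} if some mechanism Berge-implements it.
\end{definition}

\section{The Impossibility Result}
\label{sec:impossibility}

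\subsection{The Key Constraint: Every Outcome Has a Decisive Agent}
\label{subsec:decisive}

Call agent $i$ \emph{decisive for} the outcome $x$ if $F(\theta)=\{x\}$ at every
state $\theta$ in which $i$ ranks $x$ first.

\begin{lemma}[Decisive agents]\label{lem:decisive}
If $F$ has the Pareto property and $\Gamma=(M,g)$ Berge-implements it on $\Thst$,
then every outcome has a decisive agent.
\end{lemma}

\begin{proof}
Suppose that nobody is decisive for $x$. Then for each agent $i$ there is a state
$\theta^i$ in which $i$ ranks $x$ first, yet the nonempty set $F(\theta^i)$ contains
an outcome other than $x$. Take a Berge equilibrium at $\theta^i$ with that outcome,
and let $m_i$ be the message that $i$ sends in it. Reaching $x$ would make $i$ better
off, so the equilibrium condition gives
\begin{equation}\label{eq:veto}
  g(m_i,m'_{-i})\neq x\qquad\text{for all } m'_{-i}\in M_{-i}.
\end{equation}
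Let $m=(m_1,\ldots,m_n)$. By \eqref{eq:veto}, $g(m)\neq x$, so there is a state
$\theta$ in which everyone ranks $x$ first and $g(m)$ second. At $\theta$, the only
outcome better than $g(m)$ is $x$, and by \eqref{eq:veto} no agent's opponents can
reach it from $m$. Hence $m$ is a Berge equilibrium at $\theta$, and
$g(m)\in F(\theta)$. As everyone strictly prefers $x$ to $g(m)$, this contradicts the
Pareto property.
\end{proof}

\subsection{The Dictatorship Theorem}
\label{subsec:dictatorship}

\begin{theorem}[\citealp{savva2026paradox}]\label{thm:dictator}
On $\Thst$, every Berge-implementable SCR with the Pareto property is dictatorial.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:dictator}}
\label{subsec:proof}

Let $F$ be such a rule. By Lemma~\ref{lem:decisive}, we may choose a decisive agent
$d(x)$ for each outcome $x$. Suppose that $d(x)\neq d(y)$ for two distinct outcomes
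$x$ and $y$. Then there is a state $\theta$ in which $d(x)$ ranks $x$ first and
$d(y)$ ranks $y$ first, so that
\[
  \{x\}=F(\theta)=\{y\},
\]
a contradiction. Hence a single agent is decisive for every outcome, which is to say
that she is a dictator. \qed

\subsection{Discussion}
\label{subsec:discussion}

The proof is now complete. The remarks below concern its scope.

\begin{remark}[Indifferences]\label{rem:weak}
\citet[Remark~2]{savva2026paradox} note that the theorem extends to every domain
$\Theta\supseteq\Thst$. Here is a proof. Let $F$ be Berge-implementable on $\Theta$
and have the Pareto property, and let $d$ be the dictator of its restriction to
$\Thst$. Given $\theta\in\Theta$ and $x\in X$, choose $\theta'\in\Thst$ in which each
agent ranks above $x$ exactly those outcomes that she strictly prefers to $x$ at
$\theta$. Then $L_i(x,\theta')=L_i(x,\theta)$ for all $i$, so the two states have the
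same Berge equilibria with outcome $x$. Therefore
\[
  x\in F(\theta)\iff x\in F(\theta')\iff L_d(x,\theta')=X\iff L_d(x,\theta)=X,
\]
and $d$ is a dictator on all of $\Theta$.
\end{remark}

\begin{remark}[Smaller domains]\label{rem:small}
The states $\theta^i$ in Lemma~\ref{lem:decisive} are supplied by the failure of
decisiveness. Apart from these, the argument calls for one state in the lemma and one
in the theorem. It therefore applies word for word to any domain
$\Theta\subseteq\Thst$ such that:
\begin{itemize}
\item[(a)] for all distinct outcomes $x$ and $w$, there is a state in which everyone
ranks $x$ first and $w$ second;
\item[(b)] for all distinct agents $i$ and $j$ and all distinct outcomes $x$ and $y$,
there is a state in which $i$ ranks $x$ first and $j$ ranks $y$ first.
\end{itemize}
For example, let $n\geq3$ and let $\Theta$ consist of the strict states in which at
least $n-1$ agents have the same ranking. Both conditions hold, so the theorem is
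true on $\Theta$. In each of these states the majority relation is the shared
ranking. The impossibility thus arises even on a domain that contains no Condorcet
cycle.
\end{remark}

\begin{remark}[Infinite sets]
Nothing in the proof counts agents or outcomes. Granted the axiom of choice, which
supplies the selections and the strict rankings that we use, it is valid when $N$ or
$X$ is infinite, or both are.
\end{remark}

\begin{remark}[Where Nash equilibrium differs]
Condition \eqref{eq:veto} says that an agent who is denied her first choice has
vetoed it with her own message. There is one such message per agent, so all $n$ of
them can be sent together. In a Nash equilibrium, it is the messages of the other
$n-1$ agents that jointly exclude her first choice. These coalitions are disjoint
when $n=2$, and the same proof goes through. When $n\geq3$ they overlap, and their
messages need not fit into a single profile.
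\end{remark}

\section{Conclusions}
\label{sec:conclusion}

The Berge dictatorship theorem rests on two facts. Efficiency requires that each
outcome have a decisive agent, because otherwise all agents could veto it at once in
equilibrium while ranking it first. The possibility of disagreement then requires
that these agents coincide.

\paragraph{Which domains force dictatorship?}
Conditions (a) and (b) of Remark~\ref{rem:small} are sufficient, and we do not claim
that they are necessary. They do show that a domain of strict preferences can admit
an efficient, non-dictatorial, Berge-implementable rule only if it excludes either
some unanimous pair of top two outcomes or some disagreement between two agents over
the top. It would be useful to have an exact description of the domains that admit
such a rule.

\end{document}
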